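\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{discussion}{\par\medskip\noindent\textbf{Discussion: }}{\hfill$\triangle$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{The alpha model on cladograms:\\ short proofs from the growth rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This report gives a short proof of Ford's theorem that the alpha model is Markovian self-similar, with an explicit split distribution, and sampling consistent. The proof covers every $\alpha\in[0,1]$ and all four types of tree. Self-similarity and the split distribution come together from counting the subsets of $\{1,\ldots,n\}$ which separate $1$ from $2$. Sampling consistency comes from exchanging one insertion with one deletion, and does not use the split distribution. Ford's central limit theorem for the number of cherries is also proven, with Rolle's theorem in place of urn theory.
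\end{abstract}

\tableofcontents

\section{Introduction}

This report concerns the alpha model of Ford \cite{Ford}, in which a rooted binary tree grows one leaf at a time. The edge which receives the next leaf is drawn with weight $1-\alpha$ if it ends in a leaf, and with weight $\alpha$ if not. The Yule, Uniform and Comb models are the cases $\alpha=0$, $\frac12$ and $1$.

The main result of \cite{Ford} is that this model has two properties singled out by Aldous \cite{Aldous}. The first is \emph{Markovian self-similarity}: given their sizes, the two subtrees at the first branch point are independent trees from the same model. The second is \emph{deletion stability}, or sampling consistency: removing a random leaf leads from the model of size $n$ to the model of size $n-1$. Neither is automatic, since the order in which the leaves arrive is not exchangeable in general.

Several proofs are known. Ford solves a recurrence in two variables for the split distribution, derives a criterion for a split distribution to be deletion stable, and verifies it by algebra. Haas, Miermont, Pitman and Winkel \cite{HMPW} give an integral representation of Ford's formula, which also implies stability. Chen, Ford and Winkel \cite{CFW} find the split distribution of a wider family from ordered Chinese restaurant processes, and then verify a criterion like Ford's.

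Two later papers are closest to this one. Chen and Winkel \cite{CW} show that, when leaves are labeled in order of arrival, the probability of a first split depends only on the sizes of its parts and on whether it separates $1$ from $2$. Forman, Pal, Rizzolo and Winkel \cite[Section 2.2]{FPRW} prove a label swapping lemma which implies deletion stability without algebra. Their proof uses the fact that the first two edges above a leaf always have the same total weight. Both ideas are used below. The contribution here is to reduce the first to a product read directly from the growth rule, and the second to an identity about a single step of the growth.

Section 2 fixes the notation. Section 3 states and proves the main theorem, using no outside results. Section 4 treats the number of cherries, using only the central limit theorem for independent summands. The parts of \cite{Ford} on the beta model, on Sackin's and Colless' indices and on Treebase are not revisited.

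\section{Trees and operations on them}

A \emph{tree} has a root of degree one, $n\ge1$ leaves, and $n-1$ \emph{branch points} with two children each. It is drawn with the root at the top. Each edge is named after its lower end. Thus there are $n$ \emph{leaf edges}, and $n-1$ \emph{internal edges} named after the branch points.

A tree is \emph{fat} if the children of every branch point are ordered as left and right, and \emph{thin} otherwise. It is a \emph{cladogram} if its leaves are labeled bijectively by $[n]=\{1,\ldots,n\}$, and a \emph{shape} if they are unlabeled. This makes four types of tree, each taken up to isomorphism.

The \emph{join} $s_1*s_2$ of two shapes is the shape with subtrees $s_1$ and $s_2$ at its first branch point, in this order if they are fat. The \emph{split} of a branch point is the pair of the numbers of leaves in its two subtrees. Operations on trees extend linearly to probabilities, a tree being identified with its point mass. For example, $P*Q$ is the law of the join of two independent shapes with laws $P$ and $Q$.

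To \emph{insert} a leaf at an edge, subdivide the edge and hang the leaf from the new branch point. To \emph{delete} a leaf $x$ from a tree $t$ with at least two leaves, remove $x$ and its parent $v$, and let the sibling of $x$ take the place of $v$. The result is written $t-x$. With the naming convention above, the edges of $t-x$ are exactly the edges of $t$ other than $x$ and $v$.

\section{The alpha model}

\subsection{The model and the main theorem}

Fix $\alpha\in[0,1]$. Let a leaf edge weigh $1-\alpha$ and an internal edge weigh $\alpha$, so that a tree with $n$ leaves weighs $n-\alpha$ in all. An \emph{alpha insertion} inserts a leaf at an edge drawn with probability proportional to its weight. In a one-leaf tree the only edge is used. In a fat tree a fair coin decides the side of the new leaf.

\begin{definition}
Let $T_1$ be the fat cladogram with one leaf, and form $T_{n+1}$ from $T_n$ by alpha insertion of a leaf labeled $n+1$. The \emph{alpha model} on fat shapes is the sequence of laws $F_n$ of the fat shape of $T_n$. On thin shapes it is the sequence of laws $P_n$ of the thin shape of $T_n$. The models on fat and thin cladograms are obtained by labeling these shapes uniformly at random.
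\end{definition}

\begin{definition}
Let $Q_n$ be a probability on shapes with $n$ leaves, for each $n\ge1$. The sequence is \emph{Markovian self-similar} with \emph{split distribution} $q\ge0$ if
\[
Q_n=\sum_{a=1}^{n-1}q(a,n-a)\,Q_a*Q_{n-a}\qquad(n\ge2).
\]
It is \emph{deletion stable} if deleting a uniform random leaf takes $Q_n$ to $Q_{n-1}$ for all $n\ge2$.

A sequence of probabilities on cladograms is Markovian self-similar if the sequence it induces on shapes is. It is deletion stable if deleting the leaf labeled $n$ takes its $n$-th term to its $(n-1)$-th.
\end{definition}

Write $\Gamma_\alpha(n)=\prod_{j=1}^{n-1}(j-\alpha)$ and
\[
\varphi_\alpha(a,b)=\frac{\alpha}{2}\binom{a+b}{a}+(1-2\alpha)\binom{a+b-2}{a-1}.
\]
At $\alpha=1$, a formula with $\Gamma_\alpha$ in its denominator stands for its limit as $\alpha\uparrow1$.

\begin{theorem}[{Ford \cite[Lemma 27 and Proposition 42]{Ford}}]
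\label{thm:main}
For every $\alpha\in[0,1]$, the alpha model on each of the four types of tree is
\begin{enumerate}
\item[(i)] Markovian self-similar, with split distribution
\[
q_\alpha(a,b)=\frac{\Gamma_\alpha(a)\Gamma_\alpha(b)}{\Gamma_\alpha(a+b)}\,\varphi_\alpha(a,b);
\]
\item[(ii)] deletion stable.
\end{enumerate}
\end{theorem}

The next two subsections prove the two parts, independently of each other.

\subsection{Markovian self-similarity}

The labels of $T_n$ record its whole history, including the kind of edge on which each branch point was created. For a branch point $v$ of a cladogram, put
\[
w(v)=\begin{cases}
1-\alpha&\text{if the two smallest labels below $v$ lie on different sides of $v$,}\\
\alpha&\text{if they lie on the same side.}
\end{cases}
\]

\begin{lemma}
\label{lem:history}
If $\alpha<1$ and $t$ is a fat cladogram with $n$ leaves, then
\[
\Gamma_\alpha(n)\,\Prob[T_n=t]=\prod_{v}\frac{w(v)}{2},
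\]
where the product is over the branch points of $t$.
\end{lemma}

\begin{proof}
Exactly one sequence of choices of edge and side produces $t$, as is seen by deleting $n,n-1,\ldots,2$ in turn. The $j$-th choice creates one branch point, and its probability is the weight of the chosen edge divided by $2(j-\alpha)$.

Suppose $v$ is created by the insertion of leaf $k$. The labels below the chosen edge at that time are the labels below $v$ in $t$ which are smaller than $k$, and all of them lie on the side of $v$ opposite to $k$. If there is just one, the edge is a leaf edge and $v$ separates its two smallest labels. If there are more, the edge is internal and $v$ does not. In both cases the edge weighs $w(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\alpha<1$, and let $s_1,s_2$ be fat shapes with $a$ and $b$ leaves, where $a+b=n$. Sum Lemma \ref{lem:history} over the labelings of $s_1*s_2$. A labeling consists of a set $A\subset[n]$ of size $a$, a labeling of $s_1$ by $A$, and a labeling of $s_2$ by $[n]\setminus A$.

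The weights $w$ depend only on the relative order of labels. So for each $A$, by the lemma again, the sums over the labelings of the two subtrees give the factors $\Gamma_\alpha(a)F_a(s_1)$ and $\Gamma_\alpha(b)F_b(s_2)$. The first branch point gives $\frac{1-\alpha}{2}$ for the $2\binom{n-2}{a-1}$ sets $A$ which contain exactly one of $1$ and $2$, and $\frac\alpha2$ for the rest of the $\binom na$ sets. These numbers add up to $\varphi_\alpha(a,b)$. Hence
\begin{equation}
\label{eq:join}
\Gamma_\alpha(n)F_n(s_1*s_2)=\varphi_\alpha(a,b)\cdot\Gamma_\alpha(a)F_a(s_1)\cdot\Gamma_\alpha(b)F_b(s_2),
\end{equation}
that is, $F_n=\sum_a q_\alpha(a,n-a)F_a*F_{n-a}$.

The law of $T_n$ is continuous in $\alpha$ on $[0,1]$, since the first step does not depend on $\alpha$ and later steps have total weight at least $1$. So $q_\alpha(a,b)$, being the probability of first split $(a,b)$, has a limit at $\alpha=1$, and the identity holds there too. Forgetting left and right commutes with $*$, which gives the identity for $P_n$. The two cladogram cases follow by definition.
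\end{proof}

\subsection{Deletion stability}

Suppose a leaf is inserted and then an old leaf $x$ is deleted. If the new leaf lands next to $x$, it simply replaces $x$. If it lands anywhere else, $x$ might as well have been deleted first. To make this precise, let $i_\alpha(t)$ denote the law of the thin shape produced by an alpha insertion into $t$, so that $i_\alpha(P_{n-1})=P_n$.

\begin{lemma}
\label{lem:exchange}
Let $x$ be a leaf of a thin shape $t$ with $n\ge2$ leaves. An alpha insertion into $t$ followed by deletion of $x$ gives a shape with law
\[
\frac{1}{n-\alpha}\;t+\frac{n-1-\alpha}{n-\alpha}\;i_\alpha(t-x).
\]
\end{lemma}

\begin{proof}
Let $v$ be the parent of $x$. The edges $x$ and $v$ together weigh $(1-\alpha)+\alpha=1$. Inserting at either of them and deleting $x$ gives back $t$, with the new leaf in the place of $x$. The other edges are the edges of $t-x$, with the same weights, and insertion at any of them commutes with deletion of $x$.
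\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Show by induction on $n\ge2$ that, for every $k\in[n]$, the thin shape of $T_n-k$ has law $P_{n-1}$. This is clear for $n=2$. Assume it for $n$. If $k=n+1$ then $T_{n+1}-k=T_n$. If $k\le n$, apply Lemma \ref{lem:exchange} to leaf $k$ of $T_n$ and average over $T_n$: the thin shape of $T_{n+1}-k$ has law
\[
\frac{1}{n-\alpha}\,P_n+\frac{n-1-\alpha}{n-\alpha}\,i_\alpha(P_{n-1})=P_n.
\]
This completes the induction. Taking $k$ uniform proves the theorem for thin shapes.

The coins never affect the choice of edges. So the model on fat cladograms is a thin shape with law $P_n$, decorated independently with a uniform order at each branch point and a uniform labeling. The leaf labeled $n$ is a uniform leaf. Given the thin shape and this leaf, the orders and labels which survive its deletion are still independent and uniform. What remains is therefore a shape with law $P_{n-1}$ decorated in the same way. This proves the theorem for fat cladograms, and forgetting the orders or the labels gives the other two cases.
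\end{proof}

\begin{discussion}
The pair of edges in Lemma \ref{lem:exchange} is the pair used in \cite{FPRW}. There the label $k$ is compared with the least labels in the first two subtrees on its path to the root. The value of the largest of the three is translated into conditions on all the insertions from that time onward. Two labels are then swapped, one is deleted, the higher labels are shifted down, and the conditioned process is identified as an alpha growth process. This yields a statement about labeled trees, which is stronger than the one proven by induction above and is needed for the Markov chains of that paper. For deletion stability none of these steps is required. Both outcomes of a single insertion already have law $P_n$, so there is no need to record which one occurred.

Lemma \ref{lem:exchange} is a commutation relation between adding and removing a leaf. Such relations are a standard tool for down-up chains \cite{Fulman}, and one for trees with uniform edge weights appears in \cite[Section 5.6]{FR}.
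\end{discussion}

\subsection{The probability of a given tree}

The count above also gives the probability of every tree. The two thin formulas below are those of Coronado, Mir and Rossell\'o \cite{CMR}, who corrected a power of $2$ in \cite{Ford}.

\begin{corollary}
Let $t$ have $n$ leaves, and put $p(t)=\Gamma_\alpha(n)^{-1}\prod\varphi_\alpha(a,b)$, the product being over the splits of all branch points of $t$. Under the alpha model the probability of $t$ is
\begin{itemize}
\item $p(t)$ if $t$ is a fat shape;
\item $p(t)/n!$ if $t$ is a fat cladogram;
\item $2^{n-1}p(t)/n!$ if $t$ is a thin cladogram;
\item $2^{n-1-k}p(t)$ if $t$ is a thin shape in which exactly $k$ branch points have two isomorphic subtrees.
\end{itemize}
\end{corollary}

\begin{proof}
Iterating (\ref{eq:join}) gives the first formula, with $\alpha=1$ following by continuity. Since $\varphi_\alpha$ is symmetric, $p(t)$ depends only on the thin shape of $t$. A fat shape has $n!$ distinct labelings, and a thin cladogram has $2^{n-1}$ distinct orderings. Finally, let $N(s)$ be the number of fat shapes with thin shape $s$. Then $N(s_1*s_2)$ is $2N(s_1)N(s_2)$ if $s_1\ne s_2$ and $N(s_1)N(s_2)$ if $s_1=s_2$, so $N(t)=2^{n-1-k}$.
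\end{proof}

\subsection{A note on the alpha-gamma model}

The proof of deletion stability also applies to the multifurcating shapes of \cite{CFW}. In that model, with $0\le\gamma\le\alpha\le1$, a leaf edge weighs $1-\alpha$ and an internal edge weighs $\gamma$. A new leaf may also be attached directly to a branch point with $d$ children, with weight $(d-1)\alpha-\gamma$. The total weight is again $n-\alpha$. Deleting a leaf removes its parent only if that parent had two children.

Let the parent $v$ of $x$ have $d$ children. If $d=2$, set aside the edges $x$ and $v$ and the branch point $v$. If $d\ge3$, set aside the edge $x$ and a share $\alpha$ of the weight of the branch point $v$. In both cases the weight set aside is $1$, an insertion there followed by deletion of $x$ returns $t$, and the remaining weights are those of $t-x$. So Lemma \ref{lem:exchange} and the induction after it hold unchanged. This proves the sampling consistency in \cite[Proposition 12]{CFW}.

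\section{Cherries}

A \emph{cherry} consists of two leaves with the same parent. Let $C_n$ be the number of cherries of $T_n$, with mean $\mu_n$ and variance $\sigma_n^2$. McKenzie and Steel \cite{MS} proved asymptotic normality for the Yule and Uniform models. Ford extended this to the alpha model, and Kaur, Choi and Wu \cite{KCW} obtained the joint limit with the number of three-leaf subtrees. All three papers rely on limit theorems for extended P\'olya urns.

\begin{theorem}[{Ford \cite[Section 5]{Ford}}]
\label{thm:cherries}
Let $\alpha\in[0,1)$, and put
\[
m=\frac{1-\alpha}{3-2\alpha},\qquad
c=\frac{m(1-m)}{5-4\alpha}=\frac{(1-\alpha)(2-\alpha)}{(3-2\alpha)^2(5-4\alpha)}.
\]
Then $(C_n-mn)/\sqrt{cn}$ converges in distribution to ${\cal N}(0,1)$.
\end{theorem}

Throughout this section $\alpha<1$ and $n\ge2$. An insertion raises the number of cherries by one if it is made at one of the $n-2C_n$ leaf edges outside the cherries, and leaves it unchanged otherwise. So $I_n=C_{n+1}-C_n$ is $0$ or $1$, and
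\begin{equation}
\label{eq:step}
\E[I_n\mid T_n]=r_n\left(\frac n2-C_n\right),\qquad r_n=\frac{2(1-\alpha)}{n-\alpha}\in(0,1].
\end{equation}

\subsection{The first two moments}

\begin{lemma}
\label{lem:moments}
$\mu_n=mn+O(1)$ and $\sigma_n^2=cn+o(n)$.
\end{lemma}

\begin{proof}
By (\ref{eq:step}), $\mu_{n+1}=\mu_n+r_n(\frac n2-\mu_n)$. The sequence $\ell_n=m(n-\alpha)+\frac\alpha2$ satisfies the same recurrence, because $(1-\alpha)(1-2m)=m$. Since $\mu_2=1$,
\[
\mu_n=\ell_n+(1-\ell_2)\prod_{j=2}^{n-1}(1-r_j)=mn+O(1).
\]
In particular $\pi_n=\E I_n=r_n(\frac n2-\mu_n)$ tends to $m$.

By (\ref{eq:step}) again, $\operatorname{Cov}(C_n,I_n)=-r_n\sigma_n^2$. Therefore
\[
\sigma_{n+1}^2=(1-2r_n)\sigma_n^2+\pi_n(1-\pi_n).
\]
Put $y_n=\sigma_n^2-cn$. As $c(1+2nr_n)\to c(5-4\alpha)=m(1-m)$, this reads $y_{n+1}=(1-2r_n)y_n+o(1)$. Hence $|y_{n+1}|\le|y_n|+o(1)$, and $y_n=o(n)$.
\end{proof}

\subsection{The normal limit}

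Normality is obtained by Harper's method \cite{Harper}, which is to show that the generating polynomial has only real zeros. The method is classical for recurrences of the kind met here; see \cite{HCD} for a survey.

\begin{lemma}
\label{lem:roots}
All zeros of the polynomial $G_n(x)=\E\,x^{C_n}$ are real.
\end{lemma}

\begin{proof}
Use induction, starting from $G_2(x)=x$. By (\ref{eq:step}),
\[
G_{n+1}(x)=G_n(x)+r_n(x-1)\left(\frac n2G_n(x)-xG_n'(x)\right).
\]
Let $b=\frac1{r_n}-\frac n2=\frac{\alpha(n-1)}{2(1-\alpha)}\ge0$ and $u(x)=(-x)^b(1-x)^{-b-n/2}$. For $x<0$ one has $x(1-x)u'(x)/u(x)=b+nx/2$, so the recurrence becomes
\[
G_{n+1}(x)=\frac{r_n\,x(1-x)}{u(x)}\,(uG_n)'(x).
\]

Suppose $G_n$ has degree $d$ and only real zeros, and count zeros with multiplicity. Since $C_n\ge1$, there are $j\ge1$ zeros at $0$. The other $d-j$ are negative, as the coefficients are nonnegative. The function $uG_n$ is continuous on $(-\infty,0]$, and vanishes at these $d-j$ zeros and at $0$. By Rolle's theorem its derivative, and hence $G_{n+1}$, has at least $d-j$ negative zeros. Also $C_n\le C_{n+1}\le C_n+1$, so $G_{n+1}$ is divisible by $x^j$ and has degree at most $d+1$. Thus at most one of its zeros is not real. Non-real zeros come in conjugate pairs, so there are none.
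\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cherries}]
By Lemma \ref{lem:roots} and $G_n(1)=1$, there are $\rho_i\ge0$ with
\[
G_n(x)=\prod_i\frac{x+\rho_i}{1+\rho_i}.
\]
So $C_n$ has the law of a sum of independent variables with values in $\{0,1\}$. By Lindeberg's theorem, such sums converge to ${\cal N}(0,1)$ after standardization whenever their variances tend to infinity. Lemma \ref{lem:moments} shows that $\sigma_n\to\infty$, and allows $\mu_n$ and $\sigma_n^2$ to be replaced by $mn$ and $cn$.
\end{proof}

\end{document}
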